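\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\bf Stochastic Inflation at Every Power of the Scale Factor}

\vskip 2cm
ABSTRACT
\end{center}
Starobinsky's formalism sums the leading logarithms of a scalar potential
model on de Sitter background in the part of a correlator which does not
redshift. I extend it to the coefficient of every inverse power of the scale
factor, for local operators with any number of derivatives. A single
noise-free equation must be added to the Langevin equation. The proof holds
to all orders of renormalized perturbation theory, with no ultraviolet cutoff,
for any Hadamard initial state. Summing the logarithms gives new towers of late
time exponents. For $V=\lambda\phi^4/4!$ the anisotropic stress has exponent
$2+0.057\sqrt{\lambda}$, whose anomalous part is absent from the
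Starobinsky-Yokoyama spectrum. One of the decaying mode series sums in closed
form, with exponents $3\pm\sqrt{\lambda/12\pi^2}$.
\end{titlepage}

\section{Introduction}

Loop corrections to a massless, minimally coupled scalar on de Sitter grow like
powers of $\ln a$, where $a$ is the scale factor. Starobinsky's Langevin
equation \cite{Star} reproduces the highest power at each order, and it can be
used to sum the series \cite{SY}. Woodard's review \cite{W} presents the
derivation of this fact \cite{TW} and sets out its scope. The formalism applies
to undifferentiated ``active'' fields, meaning those which undergo inflationary
particle production. Differentiated active fields must instead be integrated
out in a constant background.

The derivation has been made systematic \cite{GS,BS,Mir,CG} and carried to
sub-leading logarithms \cite{GS,Mir,CGPR}. Recent results include the first
sub-leading logarithm from the effective potential \cite{MTW}, the 1-loop
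diffusion coefficient \cite{BHS}, and a high order comparison with the sphere
\cite{BeS}. These resummations concern terms of the form $a^0$ times
logarithms. Many observables have no such terms. The anisotropic stress is an
example, and integrating it out in a constant background gives zero.

Less is known about the terms which redshift. Open effective theories organize
derivative corrections to the evolution equation \cite{CC,Li}, and a phase
space model with matched noise retains the momentum of the field \cite{CR}. For
massive fields the faster falling terms come from towers of late time
operators, whose exponents can be computed perturbatively \cite{MM,SV}. That
expansion fails for massless fields, and I know of no all-orders result which
replaces it.

Here I determine the leading logarithms at {\it every} power $a^{-j}$.
Starobinsky's formalism and the rule for integrating out differentiated fields
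together form the case $j=0$. Several tools are borrowed. The growing and
decaying mode variables are those of \cite{CG}, the power counting is that of
\cite{TW,Mir}, and modified Fokker-Planck operators for moments of a Jacobian
are familiar from the theory of Lyapunov exponents \cite{TK}.

There are six sections. Section 2 states the result and section 3 proves it.
Section 4 applies it to gradients, and section 5 to the decaying mode. Section 6
contains my conclusions.

\section{The Extended Formalism}

I work in $D=4$ with Hubble constant $H=1$, so that
\begin{equation}
ds^2=-dt^2+a^2d\vec x\cdot d\vec x\;,\qquad a=e^t=-1/\eta\;.
\end{equation}
The scalar is minimally coupled and has a polynomial potential $V$. All of $V$,
including any mass term, is treated as a perturbation. A free solution has the
late time expansion
\begin{equation}
\phi(t,\vec x)=\phi_+(\vec x)-\tfrac1{2a^2}\nabla^2\phi_+(\vec x)
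+\tfrac1{a^3}\phi_-(\vec x)+O(a^{-4})\;. \label{late}
\end{equation}
I call $\phi_\pm$ its {\it data}. The {\it jets} at a point are
\begin{equation}
X_\alpha=\partial^\alpha\phi_+\quad(|\alpha|\ge1)\;,\qquad
Y_\alpha=\partial^\alpha\phi_-\quad(|\alpha|\ge0)\;.
\end{equation}
Assign the {\it level} $|\alpha|$ to $X_\alpha$ and $|\alpha|+3$ to $Y_\alpha$.
Levels add in products.

Normal ordering always refers to the massless Wightman function with its
infrared constant dropped,
\begin{equation}
W(x;x')=\frac1{4\pi^2}\Bigl[\frac{\eta\eta'}{\Delta x^2}
-\frac12\ln\Delta x^2\Bigr]\;,\qquad
\Delta x^2=r^2-(\eta-\eta'-i0)^2\;, \label{W}
\end{equation}
where $r=|\vec x-\vec x'|$. Expanding in $\eta$ and $\eta'$ for $r>0$ gives
\begin{equation}
\langle\phi_+\phi_+'\rangle=-\frac{\ln r}{4\pi^2}\;,\qquad
\langle\phi_-\phi_-'\rangle=\frac{2}{3\pi^2r^6}\;,\qquad
\langle\phi_+\phi_-'\rangle=0\;. \label{cov}
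\end{equation}

Some notation is needed to count logarithms. Replace each {\it
undifferentiated} $\phi$, in the potential and in the observables, by
$\varepsilon\phi$. The parameter $\varepsilon$ is set to one at the end. If $N$
is any number of e-foldings, give $\varepsilon^qN^p$ the {\it weight} $q-2p$.
I write $C\simeq C_0$ when $C_0$ has weight zero and every term of $C-C_0$ has
positive weight. The terms of weight zero are the {\it leading logarithms}. For
a quartic potential they gain two logarithms per vertex, as in \cite{W,TW}.

Let $O$ be a renormalized polynomial in $\varepsilon\phi$ and in derivatives of
$\phi$ formed with $\partial_t$ and $a^{-1}\partial_i$. Define $O^{(j)}$ by three
steps in the free theory:
\begin{enumerate}
\item Replace $\varepsilon\phi$ by a number $c$;
\item Normal order the differentiated fields, keeping their finite
self-con\-trac\-tions; and
\item Insert (\ref{late}) and take the coefficient of $a^{-j}$.
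\end{enumerate}
The result is a polynomial in $c$ and the jets, of level $j$. For example, with
the self-contraction quoted in \cite{W}, the operator
$O=F(\varepsilon\phi)g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi$ has
\begin{equation}
O^{(0)}=-\tfrac{3}{8\pi^2}F(c)\;,\qquad O^{(1)}=0\;,\qquad
O^{(2)}=F(c)(\vec\nabla\phi_+)^2\;.
\end{equation}
Thus $O^{(0)}$ is what one gets by integrating out the differentiated fields.

Let $w$ count the number of $X$'s minus the number of $Y$'s in a monomial.
Define $\mathcal G$ to act on the coefficient of that monomial as
\begin{equation}
\mathcal G_w=\frac1{8\pi^2}\frac{\partial^2}{\partial c^2}
-\frac{V'(c)}3\frac{\partial}{\partial c}-\frac w3V''(c)\;. \label{G}
\end{equation}

The interaction is switched on smoothly during $-1<t<0$. Before that the field
is free. Its state $\Omega$ is any $\varepsilon$-independent Hadamard state,
that is, one with smooth normal ordered correlators \cite{HR}, displaced by a
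constant $c_0/\varepsilon$. No symmetry of the state is assumed.

\medskip\noindent{\bf Theorem.} {\it Work to any fixed order in $V$, fix
$n\ge0$, and let $N$, $N_i$ and $t_*$ be non-negative integers.

(a) For one operator,
\begin{equation}
\langle O(N,\vec0)\rangle=\sum_{j\le n}e^{-jN}C_j
+O\bigl(e^{-(n+\frac12)N}\bigr)\;,\qquad
C_j\simeq\Omega_0\bigl(e^{\varepsilon^2N\mathcal G}O^{(j)}\bigr)\;. \label{one}
\end{equation}
The $C_j$ are polynomials in $N$ and $\varepsilon$. The map $\Omega_0$ sets
$c=c_0$ and replaces each monomial in the jets by its normal ordered
expectation value.

(b) Place operators $O_i$ at $t_i=t_*+N_i$ and $\vec x_i=e^{-t_*}\vec y_i$,
where the $\vec y_i$ are fixed and more than $18$ apart. Then
\begin{equation}
\Bigl\langle\prod_iO_i(t_i,\vec x_i)\Bigr\rangle=
\sum_{j_i\le n}e^{-\sum_ij_iN_i}\,C_{\{j_i\}}+R\;.
\end{equation}
The remainder $R$ is bounded by $\sum_ie^{-(n+\frac12)N_i}$ times a polynomial
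in $t_*$ and the $N_i$. Each $C_{\{j_i\}}$ is a polynomial in $\varepsilon$ and
the $N_i$, with coefficients which are polynomials in $t_*$ up to
$O(e^{-t_*/2})$. When these corrections are dropped,
\begin{equation}
C_{\{j_i\}}\simeq e^{\varepsilon^2t_*\mathcal G_0}\Bigl\langle\prod_i
\bigl(e^{\varepsilon^2N_i\mathcal G}O_i^{(j_i)}\bigr)(\vec y_i)
\Bigr\rangle_{\rm jets}\Bigr|_{c=c_0}\;. \label{many}
\end{equation}
Here $\langle\ \rangle_{\rm jets}$ is the sum over complete pairings of jets at
different points, using (\ref{cov}), with $c$ common to all the factors.}

\medskip
The two numerical restrictions cost nothing. Distinct $\vec y_i$ can be moved
apart by increasing $t_*$ a few units. A fractional part of $N_i$ can be
included in the starting operator of the proof.

The result has a simple stochastic form. Set $\varepsilon=1$ and restore $H$.
By the Feynman-Kac formula, $e^{N\mathcal G_w}F$ is the average of
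$F(\varphi)J^w$ after $N$ e-foldings of
\begin{equation}
3H[\dot\varphi-\dot\varphi_0]=-V'(\varphi)\;,\qquad
3H\dot J=-V''(\varphi)\,J\;, \label{Lang}
\end{equation}
starting from $\varphi=c$ and $J=1$. Here $\dot\varphi_0$ is Starobinsky's white
noise, of strength $H^3/4\pi^2$. One evolves a single $\varphi$ until the points
separate at $t_*$, and thereafter an independent copy for each operator.
{\it Each gradient of the growing mode is multiplied by $J$, and each decaying
mode by $1/J$.}

\section{Why the Extension Works}

Truncating the mode sums, as in \cite{TW}, would discard the terms we want. I
will instead construct the exact map which evolves an observable through one
e-folding, and then iterate it.

\subsection{Renormalized Operators}

Represent an operator by its {\it symbol} $A[\phi]$. This is the polynomial, in
a smooth free solution $\phi$, whose normal ordering gives the operator.
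Products follow from Wick's theorem with (\ref{W}). Renormalized time-ordered
products can be constructed, for all polynomial interactions, with four
properties \cite{BF,HW}:
\begin{enumerate}
\item They are covariant under isometries.
\item If $S(I)=Te^{iI}$, and the support of $I$ does not meet the causal past of
the support of $I''$, then
\begin{equation}
S(I+I'+I'')=S(I+I')S(I')^{-1}S(I'+I'')\;. \label{causal}
\end{equation}
\item Their symbols obey Wick's expansion. Each term removes an even number of
fields from the vertices and supplies a $\phi$-independent distribution, which
is $1$ if nothing is removed.
\item The kernels of these symbols, and of their products, have no wave front
set in which all covectors lie in the closed future cone, or all lie in the
closed past cone.
\end{enumerate}
The theorem holds in any scheme with these properties. The Heisenberg operator
for an interaction $I$ is
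$O_I=-i\partial_\kappa S(I)^{-1}S(I+\kappa O)|_{\kappa=0}$. By (\ref{causal}) it
depends only on $I$ in the causal past of $O$.

Operators must be smeared at first. However, spatial translations and the
dilation $(\eta,\vec x)\to\tau(\eta,\vec x)$ act transitively. By property 1,
derivatives of the symbol of $O_I(x)$ with respect to $x$ can be traded for
derivatives acting on $\phi$ and on the smooth coupling function. All these
$x$-derivatives are then distributions of the same order. Hence the symbol is
smooth in $x$, and is bounded in terms of finitely many derivatives of $\phi$.
The identities below therefore hold pointwise.

\subsection{Free Evolution}

The free equation is $\phi''-\frac2\eta\phi'=\nabla^2\phi$. It implies that
$u=\phi'/\eta$ obeys the flat space wave equation. Every smooth solution thus
extends smoothly to $\eta=0$, where $u=-\nabla^2\phi_+$ and $u'=-3\phi_-$.
Conversely, any smooth data determine a solution. Its value at $(\eta,\vec x)$
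depends only on the data within a distance $|\eta|$ of $\vec x$.

Introduce the variables
\begin{equation}
c=\varepsilon\phi_+(\vec0)\;,\qquad f=\phi-\phi_+(\vec0)
\qquad\Longrightarrow\qquad\varepsilon\phi=c+\varepsilon f\;.
\end{equation}
Orders in $\varepsilon$ are counted at fixed $c$ and $f$. Let $\mathcal E$ be the
space of polynomials in $c$ and $f$ which are continuous in some $C^M$ norm of
the data on some ball. A family in $\mathcal E$ is {\it bounded} if the degree,
the ball, $M$ and the bound are common to its members. All error estimates have
this meaning.

Replace the data of $f$ by $(f_+(\tau\vec x),\tau^3f_-(\tau\vec x))$. For
$A\in\mathcal E$ the result is smooth on $0\le\tau\le1$. Denote its value at
$\tau=1/e$ by $\mathcal DA$, and its $j$-th Taylor coefficient at $\tau=0$ by
$P_jA$. Then $P_j$ projects on the polynomials of level $j$ in $c$ and the jets
at the origin, and it commutes with $\mathcal D$. Taylor's theorem gives
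\begin{equation}
\mathcal D^NA=\sum_{j\le n}e^{-jN}P_jA+O\bigl(e^{-(n+1)N}\bigr)\;, \label{Taylor}
\end{equation}
uniformly on bounded families.

Let $\alpha$ be the action on operators of the isometry
$(t,\vec x)\to(t+1,\vec x/e)$. This isometry increases (\ref{W}) by the constant
$1/4\pi^2$. Restoring the normal ordering gives
\begin{equation}
\alpha=\exp\Bigl[\frac{\varepsilon^2}{8\pi^2}\partial_c^2\Bigr]\mathcal D\;.
\label{alpha}
\end{equation}

\subsection{One e-folding}

Choose a smooth $\theta(t)$, compactly supported in $(-1,1)$, with
$\sum_{s\in\mathbb Z}\theta(t-s)=1$. This implies $\int\theta\,dt=1$. Choose a
smooth, rotationally invariant $\chi$ of compact support, equal to one on a
neighborhood of the unit ball. Define
\begin{equation}
I_s=-\int d^4x\sqrt{-g}\;\theta(t-s)\,\chi(a\vec x)\,V(\varepsilon\phi)\;,\qquad
U_s=S(I_{s+1})^{-1}S(I_{s+1}+I_s)\;.
\end{equation}
Write $O_{\ge s}$ for the Heisenberg operator with interaction
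$I_s+I_{s+1}+\cdots$. The operator we want is $O_{\ge0}$. The factor $\chi$ has
no effect on operators at $\vec x=\vec0$, whose past lies in $a|\vec x|<1$.

Suppose $O$ is at a time $t\ge s+1$. Use (\ref{causal}) with $I''=I_s$,
$I'=I_{s+1}$ and $I=\kappa O+I_{s+2}+\cdots$. This gives
\begin{equation}
O_{\ge s}=U_s^{-1}\,O_{\ge s+1}\,U_s\;. \label{step}
\end{equation}
Because $\alpha I_s=I_{s+1}$, every step is the same after rescaling:
\begin{equation}
O(N,\vec0)_{\ge0}=\mathcal T^NA_O\;,\qquad
\mathcal TA\equiv U_0^{-1}(\alpha A)U_0\;,\qquad
A_O\equiv O(0,\vec0)_{\ge0}\;. \label{transfer}
\end{equation}
In $A_O$, each field removed from a vertex $V$ supplies a factor $\varepsilon$.
At $\varepsilon=0$ the vertices therefore cancel between $S^{-1}$ and $S$, and
\begin{equation}
P_jA_O=O^{(j)}+O(\varepsilon)\;. \label{start}
\end{equation}

Wick's theorem gives
\begin{equation}
(U_0^{-1}AU_0)[\phi]=\sum_{m\ge0}\frac1{m!}
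\bigl\langle A^{(m)}[\phi],K_m[\phi]\bigr\rangle\;,\qquad K_0=1\;. \label{Ad}
\end{equation}
Here $A^{(m)}$ is the $m$-th functional derivative. The kernel
$K_m[\phi](y_1,\dots,y_m)$ is formed by joining each $y_i$ to $U_0^{-1}$ or $U_0$
with a factor of $W$, and contracting $U_0^{-1}$ with $U_0$ in all ways. It is a
free solution in each $y_i$.

The key ultraviolet fact is that $K_m$ is {\it smooth}. Each contracted leg of
$U_0^{-1}$ is the first argument of a $W$, and each contracted leg of $U_0$ is
the second. The wave front set of $W$ consists of pairs of nonzero null
covectors, with one time orientation at the first argument and the opposite one
at the second. The uncontracted legs carry the smooth function $\phi$. All
covectors on $U_0^{-1}$ thus lie in one closed cone, and all those on $U_0$ lie
in the other. Property 4 forces them to vanish, so the covectors at the $y_i$
vanish too.

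The composition theorem for distributions \cite[\S8.2]{Hor} now shows that
$K_m$ is smooth and depends continuously on $\phi$. Consequently (\ref{Ad})
defines $\mathcal T$ on all of $\mathcal E$. At each order in $V$ it maps bounded
families to bounded families.

\subsection{The Secular Part of One Step}

By property 3, $U_0^{\pm1}$ depends on $\phi$ through $\varepsilon\phi$, with
coefficients which are polynomials in $\varepsilon^2$ at each order in $V$. The
leading term is the ordinary exponential $e^{\pm iI_0}$. Each line to a point
$y_i$ supplies $\varepsilon$, and each other contraction supplies
$\varepsilon^2$. Hence
\begin{equation}
K_m=\varepsilon^m\bigl\{k_m[c+\varepsilon f]+O(\varepsilon^2)\bigr\}\;.
\end{equation}
For $m=1$ the two ways of attaching the line combine into a commutator,
\begin{equation}
k_1=-\mathsf G\bigl[\zeta V'(c+\varepsilon f)\bigr]\;,\qquad
\mathsf G[\rho](y)\equiv i\!\int\!d^4x\sqrt{-g}\,[W(y;x)-W(x;y)]\rho(x)\;,
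\end{equation}
where $\zeta=\theta(t)\chi(a\vec x)$. Note that $\mathsf G[\rho]$ is the free
solution which agrees, after the source, with the retarded solution of
$-\Box\phi=\rho$.

The derivative along a solution $h$ is
$\varepsilon h_+(\vec0)\partial_c+\delta_h$, where $\delta_h$ varies $f$ in the
direction $h-h_+(\vec0)$. Combining (\ref{alpha}) and (\ref{Ad}) gives
\begin{align}
\mathcal T&=\bigl[1+\varepsilon\mathcal K_1+\varepsilon^2\mathcal K_2
+O(\varepsilon^3)\bigr]\mathcal D\;,\qquad
\mathcal K_1=-V'(c)\,\delta_{\mathsf G[\zeta]}\;,\\
\mathcal K_2&=\tfrac1{8\pi^2}\partial_c^2
-\mathsf G[\zeta]_+(\vec0)\,V'(c)\,\partial_c
-V''(c)\,\delta_{\mathsf G[\zeta f]}+\tfrac12k_2[c]\cdot\delta^2\;. \label{K2}
\end{align}
The operator $\mathcal K_1$ and the last term of (\ref{K2}) replace jets by
functions of $c$. {\it They strictly lower the level.}

The third term of (\ref{K2}) replaces one jet of $f$ at a time by the same jet
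of $-V''\mathsf G[\zeta f]$. Jets at the origin depend only on the source near
$a|\vec x|\le1$, so we may set $\chi=1$. The map $f\mapsto\mathsf G[\theta f]$
commutes with translations and with $\vec x\to-\vec x$. It therefore acts on the
data as a $2\times2$ matrix of convolutions with even distributions of compact
support.

The Taylor expansion of such a convolution adds an even number of derivatives.
Turning an $X$ into a $Y$ raises the level. Turning a $Y$ into an $X$ of the
same level would require three added derivatives, which is excluded. The only
terms which preserve the level are thus the diagonal ones with no added
derivatives.

These can be read from homogeneous solutions. After the source has ended, the
retarded solution of $\ddot\phi+3\dot\phi=\rho(t)$ is
\begin{equation}
\phi=\tfrac13\int dt'\rho(t')-\tfrac1{3a^3}\int dt'e^{3t'}\rho(t')\;.
\end{equation}
Taking $\rho=\theta$ gives $\mathsf G[\theta]_+=\frac13$. Taking
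$\rho=\theta e^{-3t}$ gives $\mathsf G[\theta a^{-3}]_-=-\frac13$. The drift term
of (\ref{K2}) is therefore $-\frac13V'\partial_c$. Each $X$ contributes
$-\frac13V''$ and each $Y$ contributes $+\frac13V''$. In summary,
\begin{equation}
P_j\mathcal K_1P_j=0\;,\qquad P_j\mathcal K_2P_j=\mathcal GP_j\;. \label{res}
\end{equation}

\subsection{Many e-foldings}

Put $\mathcal B=\mathcal T-\mathcal D$, which is $O(\varepsilon)$. By
(\ref{Taylor}), the function $\mathcal R(z)=\sum_{N\ge0}z^{-N-1}\mathcal D^N$
continues from $|z|>1$ to $|z|>e^{-n-1}$. Its only singularities there are the
poles $P_j/(z-e^{-j})$ with $j\le n$. Expanding $(\mathcal D+\mathcal B)^N$ gives
\begin{equation}
\mathcal T^NA=\oint_{|z|=2}\frac{dz}{2\pi i}\,z^N\sum_{r\ge0}
\mathcal R\,(\mathcal B\mathcal R)^rA\;. \label{contour}
\end{equation}
The sum on $r$ is finite at each order in $V$. Indeed, the $V$-independent part
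of $\mathcal B$ lowers the degree in $c$, and $\mathcal R$ does not raise it. At
fixed order the integrand is thus a polynomial in $\varepsilon$, and it is
meromorphic in $z$ with values in a single Banach space. Shrinking the contour
to $|z|=e^{-n-1/2}$ gives
\begin{equation}
\mathcal T^NA=\sum_{j\le n}e^{-jN}\mathcal P_j(N)A
+O\bigl(e^{-(n+\frac12)N}\bigr)\;, \label{expand}
\end{equation}
uniformly on bounded families. The residues $\mathcal P_j(N)A$ are polynomials in
$N$ and $\varepsilon$.

Near $z=e^{-j}$ write $\mathcal R=P_j/(z-e^{-j})+\mathcal R_j$, with
$\mathcal R_j$ regular. The terms of (\ref{contour}) with $p+1$ singular factors
sum to
\begin{equation}
\bigl[1+O(\varepsilon)\bigr]\frac{\Sigma_j^{\,p}\,P_j}{(z-e^{-j})^{p+1}}
\bigl[1+O(\varepsilon)\bigr]\;,\qquad
\Sigma_j\equiv\sum_{r\ge0}P_j\mathcal B(\mathcal R_j\mathcal B)^rP_j\;,
\label{pole}
\end{equation}
where the square brackets are regular at $z=e^{-j}$.

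Two factors of $\mathcal K_1$ might seem to contribute to $\Sigma_j$ at order
$\varepsilon^2$. They cannot. The first lowers the level, $\mathcal R_j$ and
$\mathcal D$ preserve each lower level, and the second lowers it again. Relation
(\ref{res}) therefore implies
\begin{equation}
\Sigma_j=\varepsilon^2e^{-j}\,\mathcal GP_j+O(\varepsilon^3)\;.
\end{equation}
The residue of $z^N$ times (\ref{pole}) is $e^{-jN}$ times a polynomial of degree
at most $p$ in $N$, and it is $O(\varepsilon^{2p})$. No term has negative weight.
The only term of weight zero arises when all $p$ derivatives act on $z^N$, and
it equals $e^{-jN}(\varepsilon^2N\mathcal G)^pP_j/p!$. Summing on $p$ gives
\begin{equation}
\mathcal P_j(N)\simeq e^{\varepsilon^2N\mathcal G}P_j\;. \label{LL}
\end{equation}

The state $\Omega$ pairs symbols with smooth functions, so it is bounded on
bounded families. On polynomials in $c$ and the jets it equals
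$\Omega_0+O(\varepsilon)$. Equations (\ref{transfer}), (\ref{start}),
(\ref{expand}) and (\ref{LL}) now prove part (a).

\subsection{Separated Points}

Apply (\ref{step}) to the whole product for $s<t_*$. For the interactions
$I_s$ with $s\le t_*$, use a $\chi$ which equals one out to a radius greater than
$1+e\max|\vec y_i|$. This covers all the past light-cones. For later $s$ use any
cutoff which covers them. The result is
\begin{equation}
\prod_iO_i(t_i,\vec x_i)_{\ge0}=\mathcal T^{\,t_*}
\Bigl[\prod_iO_i(N_i,\vec y_i)_{\ge0}\Bigr]\;. \label{prod}
\end{equation}
Each factor in the bracket is independent of the spatial cutoff. We may compute
it with its own $\chi$, centered on $\vec y_i$ and supported within radius 2. It
is then the translate of $\mathcal T^{N_i}A_{O_i}$, to which (\ref{expand})
applies.

With this choice $U_0$ and $A_{O_i}$ involve only data within a radius $3e<9$.
The maps $\mathcal D$, $P_j$ and (\ref{Ad}) preserve that property. All terms of
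(\ref{expand}), including the remainder, are therefore supported in a ball about
$\vec y_i$, and the different balls are disjoint. The covariances (\ref{cov}) are
smooth between disjoint balls. Hence multiplying the factors by Wick's theorem
takes bounded families to bounded families.

In this product the variable $c$ of the $i$-th factor becomes
$c+\varepsilon f_+(\vec y_i)$, and any contraction which acts on it supplies a
factor of $\varepsilon$. At weight zero all factors therefore share the same
$c$, and only jets are contracted.

Finally, apply (\ref{expand}) and (\ref{LL}), with $n=0$, to
$\mathcal T^{\,t_*}$. The projection $P_0$ sets $f=0$, which leaves only complete
pairings of jets. Weights add, so the term of weight zero is (\ref{many}). On
the remainder terms $\mathcal T^{\,t_*}$ grows at most polynomially in $t_*$.
This proves part (b).

\section{Differentiated Active Fields}

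From now on $\varepsilon=1$, and $V$ is confining. The theorem fixes the leading
logarithms order by order. I sum them as in \cite{SY}, by reading
$e^{N\mathcal G_w}$ as the semigroup which $\mathcal G_w$ generates.

Each $\mathcal G_w$ is symmetric with respect to the equilibrium density
$\varrho\propto e^{-8\pi^2V/3}$. Conjugating $-\mathcal G_w$ by $\varrho^{1/2}$
gives the Schr\"odinger operator
\begin{equation}
-\frac1{8\pi^2}\partial_c^2+\frac{2\pi^2}{9}V'^2+\frac{2w-1}6V''\;. \label{Sch}
\end{equation}
Call its eigenvalues $\Lambda_{w,0}<\Lambda_{w,1}<\cdots$. The summed
contribution of a monomial of level $j$ falls off with the powers $a^{-\Delta}$,
where
\begin{equation}
\Delta=j+\Lambda_{w,k}\;. \label{tower}
\end{equation}
The Starobinsky-Yokoyama eigenvalues are $\Lambda_k\equiv\Lambda_{0,k}$.

There are two immediate checks. For $V=\frac12m^2\phi^2$ one has
$\Lambda_{w,k}=(k+w)m^2/3$. This agrees with the free exponents $m^2/3$ and
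$3-m^2/3$ of a light field. For general $V$ one has
$\partial_c\mathcal G_0=\mathcal G_1\partial_c$, so that
$\Lambda_{1,k}=\Lambda_{k+1}$. This is required because
$F'(\phi)\vec\nabla\phi$ is the gradient of $F(\phi)$. No such relation
determines the other values of $w$.

Consider the anisotropic stress $T_\xi=a^{-2}(\vec\xi\cdot\vec\nabla\phi)^2$,
where $\vec\xi$ is a complex vector with $\vec\xi\cdot\vec\xi=0$. The maps of
section 3 commute with rotations, and monomials of level $j$ have spin at most
$j$. Levels 0 and 1 therefore vanish identically. Level 2 has $w=2$, and
(\ref{many}) gives
\begin{equation}
\langle T_\xi T'_{\xi'}\rangle\longrightarrow
2\Bigl[\frac{\vec\xi\cdot\vec\xi'-2(\vec\xi\cdot\hat r)(\vec\xi'\cdot\hat r)}
{4\pi^2aa'r^2}\Bigr]^2\,Z\;,\qquad
Z=e^{t_*\mathcal G_0}\bigl[(e^{N\mathcal G_2}1)(e^{N'\mathcal G_2}1)\bigr]_{c_0}\;.
\end{equation}
At leading logarithm order one may take $t_*=-\ln r$, $N=\ln(ar)$ and
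$N'=\ln(a'r)$. For $V=\lambda\phi^4/4!$, equal times and $c_0=0$, the series
begins
\begin{equation}
Z=1-\tfrac{\lambda}{12\pi^2}(N^2+2Nt_*)+O(\lambda^2)\;.
\end{equation}
In equilibrium, $t_*\to\infty$, the sum is
\begin{equation}
Z=\sum_kb_k^2\,(aa'r^2)^{-\Lambda_{2,k}}\;,\qquad
b_k=\int dc\,\varrho\,\Psi_k\;,
\end{equation}
where the $\Psi_k$ are the normalized eigenfunctions of $\mathcal G_2$. The ground
state is positive, so $b_0\ne0$.

One might guess that $\Lambda_{2,0}=2\Lambda_1$, as for a free field whose mass
has been tuned to reproduce $\Lambda_1$. That is wrong for every interacting
potential. The variational principle reads
\begin{equation}
\Lambda_{w,0}=\min_{\int\varrho\Psi^2=1}\int dc\,\varrho\,
\Bigl[\frac{\Psi'^2}{8\pi^2}+\frac w3V''\Psi^2\Bigr]\;.
\end{equation}
A minimum of affine functions of $w$ is concave. It is strictly concave unless
one $\Psi$ is the ground state for two values of $w$, which requires constant
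$V''$. Since $\Lambda_{0,0}=0$ and $\Lambda_{1,0}=\Lambda_1$, it follows that
\begin{equation}
\Lambda_{w,0}<w\Lambda_1\qquad(w\ge2)\;.
\end{equation}
If $V$ is convex then $\Lambda_{w,0}$ also increases strictly with $w$, so
$\Lambda_1<\Lambda_{2,0}<2\Lambda_1$.

For the quartic potential, substituting $c=(9/2\pi^2\lambda)^{1/4}x$ turns
(\ref{Sch}) into
\begin{equation}
\frac{\sqrt\lambda}{12\sqrt2\,\pi}\Bigl[-\partial_x^2+x^6+3(2w-1)x^2\Bigr]\;.
\label{sextic}
\end{equation}
Take $w\ge1$ and put $\nu=\sqrt{6w-3}$. Dropping $x^6$ gives a lower bound, and
the trial function $e^{-\nu x^2/2}$ gives an upper bound:
\begin{equation}
\nu<\frac{12\sqrt2\,\pi}{\sqrt\lambda}\,\Lambda_{w,0}<\nu+\frac{15}{8\nu^3}\;.
\end{equation}
The anomalous exponent of $(\vec\xi\cdot\vec\nabla\phi)^w$ thus grows like
$\sqrt w$ rather than $w$. For the anisotropic stress,
\begin{equation}
0.0562\sqrt\lambda<\Lambda_{2,0}<0.0576\sqrt\lambda\;.
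\end{equation}
This falls between the first two nonzero Starobinsky-Yokoyama eigenvalues,
$\Lambda_1\approx0.0363\sqrt\lambda$ and $\Lambda_2\approx0.118\sqrt\lambda$
\cite{CGPR}. It is also well below $2\Lambda_1$.

\section{The Decaying Mode}

For the quartic potential one finds
\begin{equation}
\mathcal G_w\,c^p=\tfrac{p(p-1)}{8\pi^2}\,c^{p-2}
-\tfrac{\lambda}{18}(p+3w)\,c^{p+2}\;.
\end{equation}
When $w<0$ this preserves the polynomials of degree at most $3|w|$ which have
the parity of $w$. These are the quasi-exactly solvable cases \cite{Tur} of the
oscillator (\ref{sextic}).

The simplest example is $O=\phi\dot\phi$, for which $O^{(3)}=-3c\,\phi_-$ and
$w=-1$. Including a mass term $\frac12m^2\phi^2$ in $V$, we have
\begin{equation}
\mathcal G_{-1}c=\tfrac\lambda9c^3\;,\qquad
\mathcal G_{-1}c^3=\tfrac3{4\pi^2}c-\tfrac23m^2c^3\;.
\end{equation}
The level 3 exponents are therefore
\begin{equation}
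\Delta=3+\frac{m^2}3\mp\sqrt{\frac{m^4}9+\frac{\lambda}{12\pi^2}}\;.
\label{exact}
\end{equation}
For $m=0$, put $\mu=\sqrt{\lambda/12\pi^2}$. By (\ref{one}), the leading
logarithms of the $a^{-3}$ term sum to
\begin{equation}
\langle\phi\dot\phi\rangle\Bigr|_{j=3}\longrightarrow
-\frac{3\langle\phi_-\rangle_\Omega}{a^3}\Bigl[c_0\cosh(\mu\ln a)
+\frac{\lambda c_0^3}{9\mu}\sinh(\mu\ln a)\Bigr]\;.
\end{equation}
This series converges for all $\lambda$ and $a$, so no summation prescription is
involved.

Equation (\ref{exact}) can be checked against a covariant computation which
makes no use of stochastic methods. Take a light massive field, to first order
in $\lambda$, and recall that poles of harmonic transforms on the 4-sphere
correspond to late time powers \cite{MM}. The propagator has the transform
$[(L+\delta)(L+3-\delta)]^{-1}$, with $\delta\approx m^2/3$. Its two poles give
the tails
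\begin{equation}
\sigma^2(aa'r^2)^{-\delta}\qquad{\rm and}\qquad
\tfrac2{3\pi^2}(aa'r^2)^{\delta-3}\;,\qquad
\sigma^2\approx\tfrac3{8\pi^2m^2}\;.
\end{equation}
For small $m$ the second pole has residue $-\frac13$. The cross term in the
square of the propagator then gives the transform $B_L$ of the bubble a pole
$-2\sigma^2/[3(L+3)]$.

Tadpoles only shift $m^2$, which does not move this pole. The remaining
diagrams for $\langle\phi^2\phi^2\rangle$ give $2B_L-\lambda B_L^2$, and their
double pole shifts the exponent to
\begin{equation}
\Delta=3-\tfrac13\lambda\sigma^2=3-\tfrac{\lambda}{8\pi^2m^2}\;.
\end{equation}
This is the first order expansion of (\ref{exact}) with the upper sign. The
first order result diverges as $m\to0$, whereas (\ref{exact}) tends to $3-\mu$.

\section{Conclusions}

Starobinsky's equation governs much more than the terms which survive at late
times. Together with its linearization (\ref{Lang}), it gives the leading
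logarithms at every power of $1/a$, for all local operators of a scalar
potential model. A differentiated active field has two effects. Its
self-contractions are ultraviolet sensitive constants which must be computed in
the full theory, as emphasized in \cite{W}. What remains redshifts, and its
leading logarithms are stochastic. The resulting exponents (\ref{tower}) form
one tower for each integer $w$, of which only $w=0$ and $w=1$ are determined by
the Starobinsky-Yokoyama spectrum.

The result has three limitations. First, it is a theorem about each order of
perturbation theory. I have not shown that the summed logarithms approximate a
nonperturbatively defined theory. Second, part (b) concerns operators at
superhorizon spatial separation. Third, derivatives are allowed in the
observables but not in the interaction. In nonlinear sigma models and in gravity
the one-step map differs from $\mathcal D$ already at order $\varepsilon^0$, so
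the analogue of (\ref{res}) requires a separate computation.

\begin{thebibliography}{99}

\bibitem{Star} A. A. Starobinsky, Lect. Notes Phys. {\bf 246} (1986) 107.

\bibitem{SY} A. A. Starobinsky and J. Yokoyama, Phys. Rev. D {\bf 50} (1994)
6357.

\bibitem{W} R. P. Woodard, ``Recent Developments in Stochastic Inflation,''
UFIFT-QG-25-02 (2025).

\bibitem{TW} N. C. Tsamis and R. P. Woodard, Nucl. Phys. B {\bf 724} (2005) 295.

\bibitem{GS} V. Gorbenko and L. Senatore, arXiv:1911.00022.

\bibitem{BS} M. Baumgart and R. Sundrum, arXiv:1912.09502.

\bibitem{Mir} M. Mirbabayi, arXiv:2010.06604.

\bibitem{CG} T. Cohen and D. Green, arXiv:2007.03693.

\bibitem{CGPR} T. Cohen, D. Green, A. Premkumar and A. Ridgway,
arXiv:2106.09728.

\bibitem{MTW} S. P. Miao, N. C. Tsamis and R. P. Woodard, arXiv:2601.09309.

\bibitem{BHS} M. Beneke, P. Hager and A. F. Sanfilippo, arXiv:2604.14283.

\bibitem{BeS} M. Beneke and A. F. Sanfilippo, arXiv:2610.17215.

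\bibitem{CC} S. C\'espedes and T. Colas, arXiv:2605.11096.

\bibitem{Li} Y.-Z. Li, arXiv:2605.21929.

\bibitem{CR} A. Cable and A. Rajantie, arXiv:2209.02545.

\bibitem{MM} D. Marolf and I. A. Morrison, Phys. Rev. D {\bf 82} (2010) 105032.

\bibitem{SV} K. Salehi Vaziri, arXiv:2412.00183.

\bibitem{TK} S. T\u{a}nase-Nicola and J. Kurchan, J. Phys. A {\bf 36} (2003)
10299.

\bibitem{HR} S. Hollands and W. Ruan, arXiv:gr-qc/0108032.

\bibitem{BF} R. Brunetti and K. Fredenhagen, Commun. Math. Phys. {\bf 208}
(2000) 623.

\bibitem{HW} S. Hollands and R. M. Wald, Commun. Math. Phys. {\bf 223} (2001)
289; {\bf 231} (2002) 309; Rev. Math. Phys. {\bf 17} (2005) 227.

\bibitem{Hor} L. H\"ormander, {\it The Analysis of Linear Partial Differential
Operators I} (Springer, 1990).

\bibitem{Tur} A. V. Turbiner, Commun. Math. Phys. {\bf 118} (1988) 467.

\end{thebibliography}

\end{document}
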